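\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\e}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\title[Iwasawa invariants when $a_p=0$]{Iwasawa Invariants of Mazur--Tate Elements with $a_p=0$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and let $f$ be a newform of weight $k\geq2$ and level prime to $p$ such that $a_p=0$. Gajek-Leonard gave formulas for the Iwasawa invariants of the Mazur--Tate elements $\theta_n(f)$ in terms of Pollack's signed $p$-adic $L$-functions. We give a short proof, based on a single change of variable, which treats all weights and primes together and says how large $n$ must be. The formulas need a correction in one case, which requires $k\equiv p+2\bmod (p^2-1)$ and a ramified coefficient field. We compute the invariants in that case too, and we show that it occurs.
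\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $f=\sum a_nq^n\in S_k(\Gamma_1(N))$ be a newform with $k\geq 2$, $p\nmid N$ and $a_p=0$. Its coefficients generate a finite extension $K/\Q_p$, with ring of integers $\Oo$. In this introduction $p$ is odd.

The critical values of $f$ along the cyclotomic $\Z_p$-extension are recorded both by the Mazur--Tate elements $\theta_n(f)$ of \cite{MT,MTT}, which are polynomials modulo $\omega_n=(1+T)^{p^n}-1$, and by the signed $p$-adic $L$-functions $L_p^\pm(f)\in\Oo[[T]]\otimes K$ of Pollack \cite{Pol}. In weight two, the relation between their Iwasawa invariants follows from \cite[Proposition 6.18]{Pol}; see also \cite[Theorem 4.1]{PW}. The relation in arbitrary weight is the main theorem of Gajek-Leonard \cite[Theorem B]{GL}. Gajek-Leonard and Lei \cite{GLL1,GLL2} have since obtained analogues for non-ordinary forms with $a_p\neq0$, in weight at most $p+1$ and for certain forms congruent to such forms. For general $k$, the only proof we know of is the original one.

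Our purpose is to give a much shorter proof. For $n\geq1$ let $t_n=p^n-p^{n-1}$, and put
$$
q_n=\begin{cases}\frac{p^n-1}{p+1}&\text{if $n$ is even,}\\[2pt] \frac{p^n-p}{p+1}&\text{if $n$ is odd,}\end{cases}
\qquad \kappa=\frac{p(k-2)-1}{p^2-1},\qquad \nu^-=\frac{k-1}{p+1},\qquad \nu^+=p\nu^-.
$$
The number $\kappa$ is an integer exactly when $k\equiv p+2\bmod(p^2-1)$, and then $\kappa$ and $\nu^\pm$ are positive integers. For a nonzero $F\in\Oo[[T]]\otimes K$, set
$$
\iota^\pm(F)=\begin{cases}\kappa-1&\text{if $\kappa\in\Z$ and $\lambda(F)<\nu^\pm$,}\\
\max(0,\lfloor\kappa\rfloor)&\text{otherwise.}\end{cases}
$$
Thus $\iota^\pm(L_p^\pm(f))$ is the integer called $\iota^\pm(f)$ in \cite{GL}. Given a sign $*$ and a series $L$, let $L_0$ be the sum of the terms of $L$ of degree less than $\nu^*$. We call $L$ \emph{exceptional} (for the sign $*$) if
\begin{equation}\label{exc}
\kappa\in\Z\qquad\text{and}\qquad \mu(L)<\mu(L_0)<\mu(L)+1.
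\end{equation}
Here $\mu(p)=1$, so this cannot happen when $K/\Q_p$ is unramified.

\begin{lthm}[Theorem \ref{main}]\label{thmA}
Let $*=-$ for even $n$ and $*=+$ for odd $n$, and let $L=L_p^*(f)$. Suppose that $t_n>(p^2-1)\max(\lambda(L),\nu^*)$. If $L$ is not exceptional, then
\begin{align*}
\mu(\theta_n(f))&=\mu(L)+\iota^*(L),\\
\lambda(\theta_n(f))&=\lambda(L)+(k-1)q_n-\iota^*(L)\,t_n.
\end{align*}
If $L$ is exceptional, the same formulas hold with $L_0$ in place of $L$.
\end{lthm}

In \cite{GL} the two displayed formulas are asserted for $n\gg0$ with no exception. The discrepancy comes from \cite[\S5.1]{GL}, where the distinguished polynomial of $L$ is taken to be congruent to $T^{\lambda(L)}$ modulo $p$. Weierstrass preparation gives this only modulo a uniformizer of $K$. The exception cannot be removed.

\begin{lthm}[Proposition \ref{example}]\label{thmB}
For $p=3$ there is a newform of weight $5$ and level $31$ with $a_3=0$ for which $L_3^-(f)$ is exceptional. For this form, both formulas of \cite[Theorem B]{GL} fail for all large even $n$.
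\end{lthm}

\begin{remark}
Theorem \ref{main} also covers $p=2$, all tame characters and all critical twists. It therefore proves the formulas of \cite[Theorems 3.8 and 5.4]{GL} in every case in which they are true. It drops the hypothesis made there, for $p=2$, that $K$ has ramification index at most $2$. It also gives an explicit bound on $n$ in large weight, which \cite[Remark 5.5]{GL} leaves open.
\end{remark}

\subsection{Sketch of proof of Theorem \ref{thmA}}
As in \cite{GL}, we first write $\theta_n(f)$, up to a unit, as the remainder of $P_nL$ on division by $\omega_n$, where $P_n\in\Z_p[T]$ has degree $(k-1)q_n$. The difficulty is that this degree can exceed $p^n$. In \cite[\S\S4--5 and Appendix A]{GL} it is overcome by estimating a recursively defined array of remainder coefficients, introducing a class of `$p$-large' series, and showing through a comparison of Newton polygons that $P_nL$ belongs to this class.

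We replace all of this by the substitution $T=\rho X$, where $\rho^{t_n}=-p$. After scaling and reducing modulo the maximal ideal, $\omega_n$ becomes the binomial $X^{p^n}-X^{p^{n-1}}$ and $T^iP_n$ becomes a monomial. The division can then be done by inspection (Lemma \ref{key}). Finally we expand $L$ in powers of $T$ and observe that one term dominates.

Rescaling the variable in order to control a Euclidean division is a classical device of $p$-adic analysis; see \cite{Laz}. Our contribution is to notice that this particular radius determines both invariants. The proof of Theorem \ref{thmA} quotes only the construction of the $p$-adic $L$-functions and Pollack's decomposition. It is independent of Appendix \ref{app}, where Theorem \ref{thmB} is proved.

\subsection{Notation}
From now on $p$ is any prime. We fix an embedding $\overline\Q\hookrightarrow\overline{\Q}_p$, normalize $\ord_p(p)=1$, and write $\Lambda_K=\Oo[[T]]\otimes K$. We denote by $\e$ the nebentype of $f$, by $\omega$ the Teichm\"uller character of $(\Z/2p\Z)^\times$, by $\gamma$ a topological generator of $1+2p\Z_p$, and by $\Phi_m$ the $p^m$th cyclotomic polynomial. The roots of $\Phi_m(1+T)$ have valuation $1/t_m$. If $p$ is odd we put $\star=+$ and $r=n+1$. If $p=2$ we put $\star=-$ and $r=n+2$. Signs are multiplied in the usual way.

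\section{Preliminaries}

\subsection{Iwasawa invariants}
For a nonzero $F=\sum b_iT^i\in\Lambda_K$, let $\mu(F)=\min_i\ord_pb_i$, and let $\lambda(F)$ be the first index at which the minimum is attained. Both invariants of $0$ are $\infty$. We order the pairs
$$
v(F)=(\mu(F),\lambda(F))
$$
lexicographically. If one term of a convergent sum of polynomials of bounded degree has strictly smaller $v$ than all the others, then the sum has the same $v$ as that term. This is the ultrametric inequality, applied to each coefficient.

Let $\pi_n(F)$ be the remainder of $F$ on division by $\omega_n$. It is the unique polynomial of degree less than $p^n$ that agrees with $F$ at the roots of $\omega_n$. The invariants of a class modulo $\omega_n$ are by definition those of this representative.

\subsection{Mazur--Tate elements}
There are periods $\Omega_f^\pm\in\C^\times$ for which the numbers
$$
\Big[\frac am\Big]_j^\pm=\frac{\pi i}{\Omega_f^\pm}\binom{k-2}{j}\bigg(\int_{a/m}^{i\infty}f(z)(mz-a)^j\,dz\pm(-1)^{k-j}\int_{-a/m}^{i\infty}f(z)(mz+a)^j\,dz\bigg),
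$$
for $0\leq j\leq k-2$, are algebraic and lie in $K$. The cohomological periods of \cite{PW,GL} are one choice. Any choice will do, provided that it is also used for the $p$-adic $L$-functions. For a character $\psi$ of $(\Z/2p\Z)^\times$ and $n\geq0$, define
\begin{equation}\label{theta}
\theta_{n,j}^\psi(T)=\sum_{a\in(\Z/p^r\Z)^\times}\psi(a)\Big[\frac a{p^r}\Big]_j^\pm(1+T)^{\ell(a)}.
\end{equation}
Here $\pm$ is the sign of $\psi(-1)(-1)^{k-j}$, and $0\leq\ell(a)<p^n$ is given by $a\equiv\omega(a)\gamma^{\ell(a)}\bmod p^r$. The element $\theta_n(f)$ is the case $\psi=1$, $j=0$.

\subsection{$p$-adic $L$-functions}
For each of the two roots $\alpha$ of $X^2+\e(p)p^{k-1}$, the $p$-adic $L$-function $L_p(f,\alpha,\psi,T)$ is a power series converging on the open unit disc; see \cite[Chapter I, \S\S10--13]{MTT} or \cite[\S2]{Pol}. Let $\zeta^{p^n}=1$. The formula defining the underlying distribution, applied to the function $x^j\psi(x)\zeta^{\ell(x)}$, reads
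\begin{equation}\label{interp}
\pm\binom{k-2}{j}L_p(f,\alpha,\psi\omega^j,\gamma^j\zeta-1)=\frac{\theta_{n,j}^\psi(\zeta-1)}{\alpha^{r}}-\e(p)p^{k-2}\,\frac{\theta'(\zeta-1)}{\alpha^{r+1}},
\end{equation}
where $\theta'$ is the sum \eqref{theta} with $[a/p^{r-1}]$ in place of $[a/p^r]$. The sign on the left is a matter of convention and is independent of $\alpha$ and $\zeta$.

\begin{theorem}[{Pollack \cite[Theorem 5.1]{Pol}}]
There are $L_{p,\psi}^\pm\in\Lambda_K$ such that, for both roots $\alpha$,
\begin{equation}\label{pollack}
L_p(f,\alpha,\psi,T)=\log_k^{\star}(T)L_{p,\psi}^+(T)+\alpha\log_k^{-\star}(T)L_{p,\psi}^-(T),
\end{equation}
where
$$
\log_k^\pm(T)=\prod_{i=0}^{k-2}\bigg(\frac1p\prod_{\substack{m\geq1\\(-1)^m=\pm1}}\frac{\Phi_m(\gamma^{-i}(1+T))}{p}\bigg).
$$
\end{theorem}

\section{Lifts of Mazur--Tate elements}

Fix $\psi$ and $j$. Let $*$ be the sign of $(-1)^{n+1}$, and put
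$$
L=L_{p,\psi\omega^j}^{\star*},\qquad
P_n=\prod_{i=0}^{k-2}\ \prod_{\substack{1\leq m<n\\ m\not\equiv n\bmod 2}}\Phi_m\big(\gamma^{j-i}(1+T)\big)\in\Z_p[T].
$$
The polynomial $P_n$ has degree $(k-1)q_n$ and unit leading coefficient. Each of its roots has valuation at least $1/t_m$ for some $m<n$, hence greater than $1/t_n$. Let $C_n=2^{k-1}\binom{k-2}{j}$ if $p=2$ and $n$ is odd, and let $C_n=\binom{k-2}{j}$ otherwise.

The next statement is \cite[Theorem 3.6]{GL}, which extends \cite[Proposition 6.18]{Pol}. We give a condensed form of the same argument.

\begin{proposition}\label{lift}
For each $n\geq0$ there is a unit $u\in\Z_p[\e(p)]^\times$ such that
$$
\theta_{n,j}^\psi=u\,C_n\,\pi_n\big(P_n(T)\,L(\gamma^j(1+T)-1)\big).
$$
\end{proposition}

\begin{proof}
We compare values at $\zeta-1$, where $\zeta^{p^n}=1$. Put $x=\gamma^j\zeta-1$. Equations \eqref{interp} and \eqref{pollack} hold for both $\alpha$ and $-\alpha$. Take their even parts in $\alpha$ if $r$ is even, and their odd parts if $r$ is odd. Since $\star*$ is the sign of $(-1)^r$, we get
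$$
\theta_{n,j}^\psi(\zeta-1)=\pm\binom{k-2}{j}\big(-\e(p)p^{k-1}\big)^{\lceil r/2\rceil}\log_k^*(x)L(x).
$$
For $m>n$ we have $\Phi_m(\gamma^{j-i}\zeta)=\Phi_m(\gamma^{j-i})\equiv p\bmod p^2$. The factors of $\log_k^*(x)$ with $m>n$ therefore multiply to a unit of $\Z_p$ that is independent of $\zeta$. The other factors multiply to $p^{-(k-1)(1+\lfloor n/2\rfloor)}P_n(\zeta-1)$. Finally, $\lceil r/2\rceil-1-\lfloor n/2\rfloor$ equals $1$ if $p=2$ and $n$ is odd, and equals $0$ otherwise.
\end{proof}

\section{Finite-layer invariants by rescaling}

For $n\geq1$ and $d\geq0$, let $I_n(d)$ be the least integer $I\geq0$ such that $d-It_n<p^n$. Explicitly,
$$
I_n(d)=\max\Big(0,\Big\lfloor\frac{d-p^{n-1}}{t_n}\Big\rfloor\Big).
$$

\begin{lemma}\label{key}
Let $P\in\Z_p[T]$ have degree $d$ and unit leading coefficient, and suppose that all of its roots have valuation greater than $1/t_n$. Then
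$$
v(\pi_n(P))=\big(I_n(d),\ d-I_n(d)t_n\big).
$$
\end{lemma}

\begin{proof}
We may assume that $P$ is monic. Write $t=t_n$, $I=I_n(d)$ and $l=d-It$. If $I=0$, then $\pi_n(P)=P\equiv T^d\bmod p$ and we are done. Suppose that $I>0$, so that $l\geq p^n-t$.

Choose $\rho$ with $\rho^t=-p$. The roots of $P$ and of $\omega_{n-1}$ have larger valuation than $\rho$, and $\omega_n/\omega_{n-1}=\Phi_n(1+T)$ is an Eisenstein polynomial of degree $t$ with constant term $p$. Hence the monic polynomials $\rho^{-d}P(\rho X)$ and $\rho^{-p^n}\omega_n(\rho X)$ have coefficients in $\Z_p[\rho]$, and modulo $\rho$ they are
$$
X^d\qquad\text{and}\qquad X^{p^{n-1}}(X^t-1).
$$
Division by a monic polynomial commutes with reduction. So if $\pi_n(P)=\sum_{i<p^n}c_iT^i$, then $\sum c_i\rho^{i-d}X^i$ is integral and congruent to $X^l$ modulo $\rho$. In other words,
$$
\ord_pc_i\geq\frac{d-i}{t}=I+\frac{l-i}{t},\qquad\text{with equality if and only if $i=l$.}
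$$
Thus $\ord_pc_l=I$, and $\ord_pc_i>I$ for $i<l$. For $l<i<p^n$ we get $\ord_pc_i>I-1$, and so $\ord_pc_i\geq I$ because $c_i\in\Z_p$.
\end{proof}

\section{Iwasawa invariants of Mazur--Tate elements}

We keep the notation of \S3. If $L=0$ then $\theta_{n,j}^\psi=0$ and all the invariants are infinite, so we assume that $L\neq0$.

\begin{theorem}\label{main}
Let $F=L_0$ if $L$ is exceptional in the sense of \eqref{exc}, and let $F=L$ otherwise. Suppose that $n\geq1$ and that either
\begin{enumerate}
\item[(i)] $t_n>(p^2-1)\max(\lambda(L),\nu^*)$, or
\item[(ii)] $k\leq p+2$ and $(k-1)q_n+\lambda(L)<p^n$.
\end{enumerate}
Then
\begin{align*}
\mu(\theta_{n,j}^\psi)&=\mu(F)+\iota^*(F)+\ord_pC_n,\\
\lambda(\theta_{n,j}^\psi)&=\lambda(F)+(k-1)q_n-\iota^*(F)\,t_n.
\end{align*}
\end{theorem}

\begin{proof}
Write $(\mu,\lambda)=v(L)$, $t=t_n$ and $d=(k-1)q_n$. As $\gamma\equiv1\bmod p$, the substitution $T\mapsto\gamma^j(1+T)-1$ changes each coefficient of $L$ by an element of valuation at least $\mu+1$. It therefore preserves $v(L)$, condition \eqref{exc} and $v(F)$. We make this substitution and still call the result $L=\sum b_iT^i$.

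Put $I_i=I_n(d+i)$ and $R_i=b_i\,\pi_n(T^iP_n)$. By Lemma \ref{key}, whenever $b_i\neq0$,
\begin{equation}\label{terms}
v(R_i)=(\ord_pb_i+I_i,\ d+i-I_it).
\end{equation}
Since $I_i\to\infty$, the sum $\sum R_i$ converges. Its values at the roots of $\omega_n$ show that it equals $\pi_n(P_nL)$, so $\theta_{n,j}^\psi=uC_n\sum R_i$ by Proposition \ref{lift}.

From $d=(k-1)p^n/(p+1)-\nu^*$ we obtain $I_i=\max(0,\lfloor\kappa+(i-\nu^*)/t\rfloor)$. It follows that
\begin{equation}\label{floor}
I_i=\iota^*(T^i)\qquad\text{for }0\leq i\leq\lambda.
\end{equation}
Under (i), this is because $(p^2-1)\kappa\in\Z$ and $|i-\nu^*|/t<1/(p^2-1)$. Under (ii), both sides are zero: either $\kappa<1$, or $\kappa=1$ and (ii) says that $\lambda<\nu^*$. By \eqref{terms} and \eqref{floor}, it remains to show that $v(R_i)$ has a strict minimum at $i=\lambda(F)$.

First consider the indices $i\neq\lambda$ with $I_i\geq I_\lambda$. For these, $\mu(R_i)\geq\mu(R_\lambda)$. Equality forces $I_i=I_\lambda$ and $\ord_pb_i=\mu$, hence $i>\lambda$ and $\lambda(R_i)>\lambda(R_\lambda)$. So $v(R_i)>v(R_\lambda)$.

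By \eqref{floor} and the monotonicity of $I_i$, there are no other indices unless $\kappa\in\Z$ and $\lambda\geq\nu^*$, that is, unless $\kappa\in\Z$ and $\mu(L_0)>\mu$. In that case the other indices are the $i<\nu^*$, and all of them have $I_i=I_\lambda-1$. If $L_0=0$ they contribute nothing. Otherwise the strict minimum among them is at $i=\lambda(L_0)$, and
$$
v(R_{\lambda(L_0)})-v(R_\lambda)=\big(\mu(L_0)-\mu-1,\ \lambda(L_0)-\lambda+t\big).
$$
Here $I_\lambda>0$, so (i) holds and the second entry is positive. The overall minimum is therefore at $\lambda$ if $\mu(L_0)\geq\mu+1$, and at $\lambda(L_0)$ if $\mu(L_0)<\mu+1$. The latter is precisely the exceptional case.
\end{proof}

\begin{remark}
For $p=2$, the extra term $k-1$ in the $\mu$-invariant occurs for odd $n$. This agrees with \cite[Theorem 3.6]{GL} and with the proof of \cite[Theorem 5.4]{GL}. The opposite parity in the statements of \cite[Theorems 3.8 and 5.4]{GL} is a misprint.
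\end{remark}

\appendix

\section{An exceptional newform}\label{app}

Let $p=3$. The field $M=\Q(\sqrt{-31})$ has class number $3$, and $3$ is inert in it. Put $\delta=(1+\sqrt{-31})/2$ and $\fq=(2,\delta)$, so that $\fq^3=(\delta)$. Choose $w$ with $w^3=\delta^2$, and define a Hecke character by $\Psi(x\fq^i)=x^4w^{2i}$. Its theta series $f=\sum_\fa\Psi(\fa)q^{N\fa}$ is a newform of weight $5$ and level $31$, with $a_3=0$ and $\e(3)=-1$. Here $\kappa=\nu^-=1$. We write $L^-=L^-_{3,1}$.

\begin{proposition}\label{example}
We have $0<\ord_3L^-(0)-\mu(L^-)<1$. Thus $L^-$ is exceptional.
\end{proposition}

This implies Theorem \ref{thmB}. Indeed, for large even $n$, Theorem \ref{main} gives
$$
v(\theta_n(f))=(\ord_3L^-(0),\ 3^n-1),
$$
whereas \cite[Theorem B]{GL} would give $(\mu(L^-)+1,\ 3^{n-1}+\lambda(L^-)-1)$. The values $\lambda(\theta_n)=3^n-1$ agree with those computed for $n\leq6$ in \cite[Appendix B]{GL}, for the form labelled \texttt{G1N31k5D}. The value $\lambda^-=0$ inferred from them there is not correct.

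\subsection{Eisenstein series}
For a lattice $\cL\subset\C$ of covolume $A$ with Weierstrass function $\wp$, let $G_m(\cL)=\sum'_{y\in\cL}y^{-m}$. Sums that do not converge absolutely are defined by inserting $|y|^{-2s}$ and continuing to $s=0$. We use the classical identities (see \cite{Weil})
\begin{equation}\label{eis}
\sum_{y\in\cL}(z+y)^{-4}=\wp(z)^2-5G_4,\qquad
{\sum_{y\in\cL}}'\ \bar y\,y^{-3}=\frac{A}{2\pi}(5G_4-G_2^2),
\end{equation}
and, when $\cL'=\cL\cup(z+\cL)$ contains $\cL$ with index two,
\begin{equation}\label{isog}
\wp(z)=G_2(\cL')-2G_2(\cL),\qquad G_4(\cL')=\wp(z)^2-4G_4(\cL).
\end{equation}

Let $K_0$ be the completed maximal unramified extension of $\Q_3$, with ring of integers $\Oo_0$. The $j$-invariant of $\Oo_M$ lies in $\Oo_0$, and $\Oo_M^\times=\{\pm1\}$. So by \cite{ST} we may choose $\Omega\in\C^\times$ such that $\C/\Omega\Oo_M$ is defined over $\overline\Q\cap K_0$ and has good reduction over $K_0$, with N\'eron differential $dz$. The same is then true of the curves $E_i=\C/\cL_i$, where $\cL_i=\Omega\fq^{-i}$, since they are linked by $2$-isogenies. The reductions are supersingular because $3$ is inert. In a good model $y^2=x^3+ax^2+\cdots$ this means that $3\mid a$, so we may take $a=0$. The model is then $y^2=x^3-15G_4x-35G_6$, where $x$ is the Weierstrass function $\wp_i$ of $\cL_i$. As the discriminant is a unit, $15G_4(\cL_i)\in\Oo_0^\times$.

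The numbers $g_i=w^{-i}G_2(\cL_i)$ and $h_i=5w^{-2i}G_4(\cL_i)$ depend only on $i$ modulo $3$. Summing over $i\bmod 3$, put
$$
H=\sum h_i,\qquad U=\sum g_i^2,\qquad V=\sum g_ig_{i+1}=\sum g_ig_{i+2}.
$$

\begin{lemma}\label{UH}
We have $\ord_3H\leq-1/3$ and $\ord_3(U/H)=1/3$.
\end{lemma}

\begin{proof}
The number $\beta=w+4/w\in\Oo_0[w]$ is a root of the Eisenstein polynomial $X^3-12X+15$. Hence $\ord_3\beta=1/3$, and $1,w^{-2},w^{-4}$ is an integral basis of $K_0(w)/K_0$. The coordinates of $3H$ in this basis are units. So $3H$ is not divisible by $3$, which proves the first claim.

Let $e_i=wg_{i+1}-2g_i$. By \eqref{isog}, the function $w^{-i}\wp_{i+1}$ takes the values $we_{i+1}$ and $-2e_i$ at the points of order two given by the distinct lattices $\cL_{i+2}$ and $\frac12\cL_i$. Any two distinct roots $x,x'$ of the Weierstrass cubic satisfy $x^2+xx'+x'^2=15G_4$. Together with the second formula of \eqref{isog}, this gives
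$$
w^2h_{i+1}+4h_i=5e_i^2,\qquad 3w^2h_{i+1}=w^2e_{i+1}^2-2we_ie_{i+1}+4e_i^2.
$$
Now sum over $i$, using $\sum e_i^2=w(\beta U-4V)$ and $\sum e_ie_{i+1}=w((\beta-2)V-2U)$. The result is
$$
\beta H=5\beta U-20V,\qquad 3H=(\beta^2+4)U-(6\beta-4)V.
$$
Eliminating $V$ gives $U/H=(3\beta^2-2\beta-30)/(5\beta^2-10\beta-40)$, which has valuation $1/3$.
\end{proof}

The next lemma bounds a local resolvent by a Gauss sum. Bounds of this kind in the anticyclotomic setting appear in \cite{BKO}. Let $\xi=\exp(2\pi\sqrt{-1}/3^r)$ and $\tau(\chi)=\sum_a\chi(a)\xi^a$.

\begin{lemma}\label{resolvent}
Let $\chi$ be a primitive character modulo $3^r$, where $r\geq4$, and let
$$
S_i=\sum_{x\in(\Oo_M/3^r)^\times}\bar\chi(|x|^2)\,\wp_i(\Omega x/3^r)^2.
$$
Then $\ord_3\big(S_i/\tau(\bar\chi)\big)\geq1/3$.
\end{lemma}

\begin{proof}
The point $Q=\Omega/3^r$ lies in the formal group of $E_i$, which has height two. Its parameter $z$ is a zero of $[3^r]/[3^{r-1}]$, which is a unit times an Eisenstein polynomial of degree $8\cdot9^{r-1}$. Hence $K_0(Q)/K_0$ is Galois with group $(\Oo_M/3^r)^\times$. By the Weil pairing, an element $x$ of this group sends $\xi$ to $\xi^{|x|^2}$.

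The different of $K_0(Q)/K_0$ is generated by $[3^r]'(z)/[3^{r-1}](z)$, and so has valuation $r-1/8$. That of $K_0(\xi)/K_0$ has valuation $r-1/2$. The different of $K_0(Q)/K_0(\xi)$ therefore has valuation $3/8$. Since $\ord_3\wp_i(Q)^2=-4\ord_3z>1/3-3/8$, the trace $y$ of $\wp_i(Q)^2$ down to $K_0(\xi)$ has valuation at least $1/3=\ord_3(\xi^m-1)^2$, where $m=3^{r-2}$ (see \cite[Chapter III, Proposition 7]{Ser}). So $y$ is an $\Oo_0$-linear combination of elements $\xi^b(\xi^m-1)^2$.

Now $S_i=\sum_a\bar\chi(a)\sigma_a(y)$, where $\sigma_a(\xi)=\xi^a$, and each such element contributes
$$
\tau(\bar\chi)\big(\chi(b+2m)-2\chi(b+m)+\chi(b)\big).
$$
The bracket vanishes if $3\mid b$. Otherwise it equals $\chi(b)(\chi(1+m/b)-1)^2$, because $3^r\mid m^2$. This has valuation at least $1/3$, since $\chi(1+m/b)$ is a ninth root of unity.
\end{proof}

\subsection{Proof of Proposition \ref{example}}
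Since $\Psi(\bar\fa)=N\fa^4/\Psi(\fa)$, for any Dirichlet character $\chi$ we have
$$
L(f,\bar\chi,s)=\frac12\sum_{i=0}^2w^{-2i}\ {\sum_{x\in\fq^{-i}}}'\ \bar\chi(2^i|x|^2)\,x^{-4}\,(2^i|x|^2)^{4-s}.
$$
By \eqref{eis}, with $\chi$ as in Lemma \ref{resolvent}, this gives $L(f,4)=\Omega^4H/10$ and
\begin{equation}\label{ratios}
\frac{L(f,3)}{L(f,4)}=\frac{5\sqrt{31}}{4\pi}\Big(1-\frac UH\Big),\qquad
\frac{L(f,\bar\chi,4)}{L(f,4)}=\frac{5}{3^{4r}H}\sum_{i=0}^2w^{-2i}\bar\chi(2)^iS_i.
\end{equation}
The functional equation gives $L(f,1)=\pm6\cdot31^{3/2}(2\pi)^{-3}L(f,4)$. We also use Birch's formula \cite[Chapter I, (8.6)]{MTT}: if $\chi$ is primitive modulo $m\geq1$ and $\chi(-1)=(-1)^j$, then
\begin{equation}\label{birch}
\sum_{a\bmod m}\chi(a)\Big[\frac am\Big]_j^-=\pm\binom3j\frac{j!\,m^j\,\tau(\chi)}{(2\pi\sqrt{-1})^j\,\Omega_f^-}\,L(f,\bar\chi,j+1),
\end{equation}
where $\tau(\chi)$ is the Gauss sum modulo $m$.

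\smallskip
\noindent\emph{The lower bound.}
For $j=0,2$, the relation $T_3f=0$ gives $\theta^1_{0,j}=(3^{3-j}-3^j)[0/1]_j^-$. By Proposition \ref{lift} with $n=0$ and the formulas above,
\begin{equation}\label{values}
L^-(0)\in\Z_3^\times\cdot\frac{L(f,1)}{\Omega_f^-},\qquad
\frac{L^-(\gamma^2-1)}{L^-(0)}\in\Q_3^\times\cdot\Big(1-\frac UH\Big).
\end{equation}
If $\ord_3L^-(0)=\mu(L^-)$, then the last quotient is congruent to $1$ modulo $3$. This makes $U/H$ congruent modulo $3$ to an element of $\Z_3$, which is impossible because $\ord_3(U/H)=1/3$.

\smallskip
\noindent\emph{The upper bound.}
Let $n\geq4$ be even, let $\zeta$ have order $3^n$, and let $\chi(a)=\omega(a)\zeta^{\ell(a)}$. By \eqref{birch}, \eqref{values} and the functional equation, the quotient $\theta_{n,3}^\omega(\zeta-1)/L^-(0)$ is a $3$-adic unit times $3^{3r}\tau(\chi)L(f,\bar\chi,4)/L(f,4)$. Since $\tau(\chi)\tau(\bar\chi)=\pm3^r$, equation \eqref{ratios} and Lemmas \ref{UH} and \ref{resolvent} give
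$$
\ord_3\theta_{n,3}^\omega(\zeta-1)-\ord_3L^-(0)\geq\tfrac13+\tfrac13.
$$
On the other hand, $\omega^4=1$, so Proposition \ref{lift} gives
$$
\ord_3\theta_{n,3}^\omega(\zeta-1)=\frac{4q_n}{t_n}+\ord_3L^-(\gamma^3\zeta-1).
$$
As $n\to\infty$ the right side tends to $3/2+\mu(L^-)$. Hence $\ord_3L^-(0)-\mu(L^-)\leq 3/2-2/3<1$. \qed

\end{document}
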